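\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\arabic{section}}
\begin{document}
\title{Stability of Flame Fronts: Speed Selection and the Spectrum of the Giant Cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the linear stability of steady flame fronts of the Michelson--Sivashinsky equation. With no assumption on the arrangement of the complex poles, we prove that a periodic front can be stable only if it has the same number of poles as the giant cusp, and hence the maximal speed. Between adiabatic walls, every division of this number of poles between the two walls is shown to give exactly one steady front, which is stable. For the giant cusp we then determine the eigenvalues that describe the motion of its own poles. We obtain bounds valid at every width, the piecewise linear limit of the slow eigenvalues with its first correction, and an explicit law for the bulk of the spectrum.
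\end{abstract}
\maketitle

\section{Introduction}

This paper addresses two questions about flames in a channel: which steady fronts can be stable, and at what rates the stable ones relax. In the Michelson--Sivashinsky equation \cite{Siv} both can be phrased in terms of poles in the complex plane \cite{LC,TFH}. The best known steady front is the giant cusp of Thual, Frisch and H\'enon \cite{TFH}, which has $N(L)$ pairs of poles on one vertical line. Kupervasser, Olami and Procaccia \cite{KOP} split its spectrum into an explicit part, due to additional poles, and a part due to displacements of the existing poles. They found the second part by numerical diagonalization, and observed an almost piecewise linear dependence on the width. Vaynblat and Matalon \cite{VM} derived the two families analytically and showed that just one front with aligned poles is stable at each width. The displacement eigenvalues are still given there by matrices built from the unknown pole heights.

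Many steady fronts have poles that are not aligned \cite{GM,Den}, and our knowledge of their stability is mostly numerical. Denet \cite{Den} inferred from his computations that a stable front must have $N(L)$ pairs of poles. He also found that fronts with a cusp at each wall are stable under Neumann conditions. For these fronts Guidi and Marchetti \cite{GM} had left uniqueness and the sign of the Hessian open, and Joulin and Denet \cite{JD} pointed out that a stability analysis was lacking.

We proceed in two steps. First we treat fronts whose poles need not be aligned. We prove Denet's rule for all periodic fronts, and we settle the problem of the fronts with two cusps. The main difficulty is to destabilize a front with too many poles, since additional poles cannot do it and the displacement matrix is not Hermitian. Second, we return to the giant cusp and compute its displacement eigenvalues in wide channels. The two steps share an exact formula for the action of the displacement matrix on exponentials of the pole positions.

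Sec.~2 describes the steady fronts. Sec.~3 sets up the eigenvalue problem and lists the results, which are proved in Sec.~4. Sec.~5 summarizes them and says what remains open.

\section{Steady fronts in channel geometry}

In a channel of width $2\pi L$ the slope $u(\theta,t)$ of the front is $2\pi$-periodic, has zero mean and obeys
\begin{equation}
u_t=L^{-2}(uu'+\nu u'')+L^{-1}Iu ,\qquad Ie^{ik\theta}=|k|e^{ik\theta}.
\end{equation}
Put $a=L/\nu>1$, $\tau=\nu t/L^2$ and $u=2\nu\ell'$. Then $\ell_\tau=\ell''+\ell'^2+aI\ell$. A steady front of speed $c$ is a smooth periodic solution of
\begin{equation}
\ell''+\ell'^2+aI\ell=c .\label{steady}
\end{equation}

No generality is lost by working with poles. To see this let $\phi=e^{\ell}$, and let $\ell_+$ be the part of $\ell$ with positive wave numbers. Since $I\ell=i\ell'-2i\ell_+'$, Eq.~(\ref{steady}) reads
\begin{equation}
\phi''+ia\phi'=(c+2ia\ell_+')\phi .\label{ode}
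\end{equation}
The coefficient $\ell_+'$ is analytic in $w=e^{i\theta}$ for $|w|<1$, smooth up to the boundary, and zero at $w=0$. Regarded as a linear equation, (\ref{ode}) continues $\phi$ to a periodic analytic function in the upper half plane. The point $w=0$ is a regular singular point, so $\phi$ has at most a pole there. Being real on the real axis, $\phi$ is therefore a trigonometric polynomial, of some degree $N$. The coefficient of $w^{-N}$ in (\ref{ode}) gives
\begin{equation}
c=N(a-N)=\tfrac14(a^2-\alpha^2),\qquad \alpha\equiv a-2N .\label{speed}
\end{equation}
We let $N(L)$ be the integer for which $-1<\alpha\le1$. It maximizes the speed.

The zeros of $\phi$ are the poles of $u$. They are not real, and they are simple by uniqueness for (\ref{ode}). Denote those in the upper half plane by $z_j=x_j+iy_j$, $j=1,\dots,N$, and set
\[
z_{-j}=\bar z_j,\qquad w_j=e^{iz_j},\qquad q_j=1/w_j,\qquad q_{-j}=\bar w_j .
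\]
Then $0<|w_j|<1$ and $\ell_+=\sum_{j>0}\ln(1-\bar w_jw)$. Evaluating (\ref{ode}) at the zeros gives the balance of forces
\begin{equation}
\sum_{l\ne j}\frac{q_j+q_l}{q_j-q_l}=a\,{\rm sign}\,j ,\label{force}
\end{equation}
where $j$ and $l$ run over all $2N$ labels. These are the fixed point equations of the exact pole dynamics \cite{TFH},
\begin{equation}
\frac{dz_j}{d\tau}=-\sum_{l\neq j}\cot\frac{z_j-z_l}{2}-ia\,{\rm sign}\,j .\label{dyn}
\end{equation}
The giant cusp is the solution with $N=N(L)$ and all $x_j=0$.

\section{The linear stability problem}

A small perturbation $v$ of $\ell$, taken modulo constants, evolves with the operator
\begin{equation}
{\cal L}v=v''+2\ell'v'+aIv .
\end{equation}
Its eigenvalues are growth rates in units of $\nu/L^2$. We call a front stable if none of them has a positive real part.

Displacing the poles by $\zeta_j$ gives $v=-\frac12\sum_j\zeta_j\cot[(\theta-z_j)/2]$. By (\ref{dyn}), ${\cal L}$ acts on these functions as the matrix $-H$, where
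\begin{equation}
(H\zeta)_j=\sum_{l\ne j}K_{jl}(\zeta_j-\zeta_l),\qquad K_{jl}=\frac{2q_jq_l}{(q_j-q_l)^2}.
\end{equation}
The splitting found in \cite{KOP,VM} holds for any steady front: the spectrum consists of the eigenvalues of $-H$ and the numbers
\begin{equation}
-M(M-\alpha),\qquad M=1,2,\dots\label{extra}
\end{equation}
Indeed, let ${\cal V}_M$ be spanned by the cotangents and the powers $w^m$ with $|m|\le M$. The rational function $\ell'$ tends to $iN$ as $w\to\infty$. Partial fractions then give ${\cal L}w^{\pm M}=-M(M-\alpha)w^{\pm M}$ modulo ${\cal V}_{M-1}$. So each ${\cal V}_M$ is invariant and the listed numbers are eigenvalues. For any other $\lambda$ the range of ${\cal L}-\lambda$ contains every ${\cal V}_M$ and is dense. Since ${\cal L}$ has compact resolvent, such a $\lambda$ is not in the spectrum.

Throughout we write
\begin{equation}
s_k=k(k+\alpha).
\end{equation}
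Our first two results concern fronts whose poles need not be aligned.
\begin{enumerate}
\item {\em A stable periodic front has $N=N(L)$, and so moves at the maximal speed.} For $N<N(L)$, Eq.~(\ref{extra}) supplies the eigenvalue $\alpha-1>0$. We prove that for $N>N(L)$ there is always a real eigenvalue
\begin{equation}
\lambda>2N-1-a\ge0 .\label{select}
\end{equation}
\item Place adiabatic walls at $\theta=0$ and $\pi$, that is, restrict $\ell$ and $v$ to even functions. {\em For each $n=0,\dots,N(L)$ there is exactly one steady front with $n$ pairs of poles on $x=0$ and $N(L)-n$ pairs on $x=\pi$. All its eigenvalues are real and at most $-(1-|\alpha|)$.}
\end{enumerate}
The other results concern the giant cusp. Here $H$ is real and symmetric. It splits into a block $H_+$ acting on vectors with $\zeta_{-j}=\zeta_j$ and a block $H_-$ acting on those with $\zeta_{-j}=-\zeta_j$. These describe horizontal and vertical motions, that is, even and odd perturbations of $u$. Let $0=e_0<e_1\le\dots\le e_{N-1}$ and $o_1\le\dots\le o_N$ be their eigenvalues. The value $e_0$ belongs to translations.
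\begin{enumerate}
\setcounter{enumi}{2}
\item At every width,
\begin{equation}
o_1>s_1,\qquad o_{k+1}>e_k>s_k\quad(1\le k<N).\label{bounds}
\end{equation}
Apart from translations, the smallest decay rate is exactly $1-|\alpha|$ when $\alpha\ge0$. When $\alpha<0$ it is $(1-|\alpha|)[1+O(a^{-2})]$, uniformly in $\alpha$.
\item Fix $k\ge1$ and $\delta>0$. As $a\to\infty$, uniformly in $-1+\delta\le\alpha\le1$,
\begin{equation}
o_k=s_k+O(a^{-2}),\qquad e_k=s_k\Big(1+\frac{2k+\alpha}{N}\Big)+O(a^{-3/2}).\label{slow}
\end{equation}
\item With $x_+=\max(x,0)$, define
\begin{equation}
\Phi(g)=\frac4{\pi^2}\int_0^\infty\frac{\chi-\sqrt{(\chi^2-g^2)_+}}{\sinh\chi}\,d\chi,\qquad
\Lambda(x)=\Big[\frac{2\Phi^{-1}(x)}{\pi x}\Big]^2 .\label{Phi}
\end{equation}
The function $\Phi$ increases strictly from $0$ to $1$, and $\Phi(g)\sim2g/\pi$ at small $g$, so that $\Lambda(0)=1$. In the same limit as in (\ref{slow}), uniformly in $1\le k\le(1-\delta)N$,
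\begin{equation}
e_k,\ o_k=k(k+\alpha)\,\Lambda(k/N)\,[1+o(1)] .\label{bulk}
\end{equation}
\end{enumerate}

\section{Stability in terms of the poles}

We begin with the formula for $H$. Let $P_m=\sum_lq_l^m$, summed over all $2N$ poles, and let $p_m=\sum_{j>0}w_j^m$. For $m\ge1$ one has the elementary identity
\[
\frac{2x(1-x^m)}{(1-x)^2}=m\,\frac{1+x}{1-x}-m-2\sum_{n=1}^{m-1}nx^{m-n}.
\]
Put $x=q_l/q_j$, sum over $l\neq j$ and use (\ref{force}). For the vector $q^m$ with entries $q_j^m$ this gives
\begin{equation}
(Hq^m)_j=m(m-2N+a\,{\rm sign}\,j)\,q_j^m-2\sum_{n=1}^{m-1}nP_{m-n}\,q_j^n .\label{key}
\end{equation}
A triangular action on polynomials is familiar for matrices built from the zeros of classical polynomials \cite{ABCOP}. Here it is broken by the factor ${\rm sign}\,j$.

\subsection{Fronts with too many poles}

Take any steady front with $N\ge1$. Let $A$ be the block of $H$ with $j,l>0$. It is complex symmetric. The upper and lower poles are coupled through
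\begin{equation}
G_{jl}\equiv K_{j,-l}=2\sum_{m\ge1}m\,w_j^m\bar w_l^m\qquad(j,l>0).\label{G}
\end{equation}
This matrix is Hermitian. It is positive definite because the $w_j$ are distinct and nonzero. A real perturbation has $\zeta_{-j}=\bar\zeta_j$, so a real number $\lambda$ is an eigenvalue of ${\cal L}$ whenever
\begin{equation}
(A+\lambda)\zeta=G\bar\zeta\label{anti}
\end{equation}
has a solution $\zeta\neq0$ in $\mathbb C^N$. Write $G=BB^\dagger$ with $B$ invertible, and define the symmetric matrix
\[
S_\lambda=B^{-1}(A+\lambda)(B^{T})^{-1}.
\]
In terms of $\eta=B^T\zeta$, Eq.~(\ref{anti}) becomes $S_\lambda\eta=\bar\eta$.

This equation has a nonzero solution if $1$ is a singular value of $S_\lambda$. The argument is the one behind the Takagi factorization \cite{HJ}. The antilinear map $C\eta=\overline{S_\lambda\eta}$ satisfies $C^2=S_\lambda^\dagger S_\lambda$. If $C^2\eta=\eta\ne0$, then $\eta+C\eta$ is fixed by $C$. Should this vector vanish, $i\eta$ is fixed instead.

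The smallest singular value of $S_\lambda$ is continuous in $\lambda$ and tends to infinity with $\lambda$. It is therefore enough to find one value of $\lambda$ at which it is below $1$. The rows $j>0$ of (\ref{key}) with $m=1$ say that
\[
(A-s_1)\,{\bf q}=G\bar{\bf w},\qquad {\bf q}=(1/w_j)_{j>0},\quad {\bf w}=(w_j)_{j>0}.
\]
Thus $S_{-s_1}$ maps $B^T{\bf q}$ to $B^\dagger\bar{\bf w}$. By (\ref{G}), with $p_0=N$,
\begin{equation}
|B^T{\bf q}|^2-|B^\dagger\bar{\bf w}|^2=2\sum_{m\ge1}m\big(|p_{m-1}|^2-|p_{m+1}|^2\big)
=2N^2+4\sum_{m\ge1}|p_m|^2>0 .
\end{equation}
The smallest singular value is below $1$ at $\lambda=-s_1$, and so it equals $1$ at some $\lambda>-s_1=2N-1-a$. For $N>N(L)$ we have $s_1\le0$. This proves (\ref{select}) and result 1.

\subsection{Fronts with a cusp at each wall}

When all the poles lie on $x=0$ or $x=\pi$, the $w_j=\pm e^{-y_j}$ are real. Eq.~(\ref{dyn}) becomes $dy_j/d\tau=\partial U/\partial y_j$, with
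\begin{equation}
U=2\sum_{j<l}\ln|w_j-w_l|+\sum_{j,l}\ln(1-w_jw_l)+s_1\sum_j\ln|w_j| .\label{U}
\end{equation}
From here on sums run over positive labels unless stated otherwise. This is the Lyapunov function of \cite{TFH,GM}. The useful step is to regard it as a function of the $w_j$ rather than the $y_j$. Along the straight line $w_j(1+\epsilon\eta_j)$ we find, at $\epsilon=0$,
\begin{equation}
-\frac{d^2U}{d\epsilon^2}=s_1|\eta|^2+2\sum_{j<l}\Big(\frac{w_j\eta_j-w_l\eta_l}{w_j-w_l}\Big)^2
+2\sum_{j,l}\Big(\frac{w_jw_l\eta_j}{1-w_jw_l}\Big)^2+\eta^TG\eta .\label{hess}
\end{equation}
This exceeds $s_1|\eta|^2$ for $\eta\ne0$.

Let $N=N(L)$, so that $s_1>0$. Fixing the order and the signs of the $w_j\in(-1,1)$ defines a bounded convex region. There $U$ is strictly concave, and it tends to $-\infty$ at the boundary. It thus has exactly one critical point, its maximum. At a critical point (\ref{hess}) is also minus the Hessian in the variables $y_j$. All vertical displacements therefore decay at rates larger than $s_1=1+\alpha$. They span the even functions in ${\cal V}_0$, and the argument of Sec.~3 applies to even functions as it stands. The remaining rates are $M(M-\alpha)\ge1-\alpha$, which proves result 2. The case $n=N$ is the giant cusp, for which we have shown that $o_1>s_1$.

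Result 1 does not carry over to walls. For $a>2$ take $w_{1,2}=\pm\sqrt x$ with $x^2=(a-2)/(a+2)$. This is a critical point of $U$. Its vertical decay rates, the eigenvalues of $A+G$, are $16x^2/(1-x^2)^2$ and $4x/(1-x)^2-1$. Both are positive for $a>3/\sqrt2$, a change of type noted in \cite{GM}. For $3/\sqrt2<a\le3$ this front is stable between walls, although $N=2>N(L)$.

\subsection{The giant cusp at arbitrary width}

Order the poles as $y_1>\dots>y_N>0$ and put $\kappa(y)=1/(\cosh y-1)$. Then $H_\pm=A\mp G$, and
\begin{equation}
\langle\zeta,H_\pm\zeta\rangle=\sum_{j<l}\kappa(y_j-y_l)(\zeta_j-\zeta_l)^2+\frac12\sum_{j,l}\kappa(y_j+y_l)(\zeta_j\mp\zeta_l)^2 .\label{form}
\end{equation}
Since $H_--H_+=2G$ is positive definite, $o_{k+1}>e_k$.

To bound $e_k$ we show that the cusp is a contraction of a solvable configuration. This is a discrete version of the comparison principle of \cite{Mil}. By (\ref{ode}), the function $\Psi(y)=e^{-ay/2}\phi(iy)$, whose zeros are $\pm y_j$, satisfies for $y>-y_N$
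\begin{equation}
\Psi''+\Big(V-\frac{\alpha^2}4\Big)\Psi=0,\qquad V(y)=2a\sum_l\frac{w_l}{e^y-w_l}.\label{schr}
\end{equation}
With $V$ replaced by $V_*=a(a+1)/[4\cosh^2(y/2)]$, the same equation is solved by
\[
\Psi_*(y)=\cosh^{-\alpha}(y/2)\,P^{(\alpha,\alpha)}_{2N}\big(\tanh(y/2)\big),
\]
where $P^{(\alpha,\alpha)}_{2N}$ is a Jacobi polynomial. Since $\alpha>-1$, this function has $2N$ real zeros $\pm Y_j$, with $Y_1>\dots>Y_N>0$. Setting $y_{N+1}=-y_N$ and $Y_{N+1}=-Y_N$, we claim that
\begin{equation}
y_j-y_{j+1}<Y_j-Y_{j+1},\qquad j=1,\dots,N .\label{gaps}
\end{equation}

To see this, fix $j$ and translate $\Psi_*$ and $V_*$ so that $Y_j$ falls on $y_j$. The ratio $V/V_*$ is strictly decreasing, because $e^yV$ decreases and $e^yV_*$ increases. Suppose that $V\le V_*$ at $y_j$. Sturm's theorem then puts a zero of $\Psi_*$ in each of the $j$ intervals $(y_j,y_{j-1}),\dots,(y_1,\infty)$. It applies to the last interval because both solutions are $e^{-\alpha y/2}$ times a power series in $e^{-y}$, so that their Wronskian is $O(e^{-(1+\alpha)y})$. But $\Psi_*$ has only $j-1$ zeros above $y_j$. Hence $V>V_*$ at $y_j$ and below it. A zero of $\Psi_*$ in $[y_{j+1},y_j)$ would now force a zero of $\Psi$ in $(y_{j+1},y_j)$, which is impossible. This proves (\ref{gaps}).

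Let $H_*$ be the matrix $H$ built from the points $\pm Y_j$. By (\ref{gaps}) every coupling $K_{jl}$ is larger in $H$ than in $H_*$. Thus $H>H_*$ on the vectors orthogonal to the constants. Now $\Psi_*$ is proportional to $\cosh^{-a}(y/2)\prod_j(\cosh y-\cosh Y_j)$, and $\Psi_*''$ vanishes at its zeros. These zeros therefore obey (\ref{force}), and hence (\ref{key}), with ${\rm sign}\,j$ replaced by $(q_j-1)/(q_j+1)$. Adding to (\ref{key}) its image under $j\to-j$ gives
\[
H_*(q^m+q^{-m})=m(m-2N)(q^m+q^{-m})+am\,\frac{q-1}{q+1}\,(q^m-q^{-m})+\dots ,
\]
where the dots stand for symmetric Laurent polynomials of degree below $m$. The second term is itself a symmetric Laurent polynomial, with leading coefficient $am$. So the even block of $H_*$ is triangular in the basis $q^m+q^{-m}$, $0\le m<N$, with diagonal $s_0<s_1<\dots<s_{N-1}$. The min-max principle gives $e_k>s_k$, completing (\ref{bounds}).

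Next we need some sums over the poles. Summing (\ref{key}) over all $2N$ labels gives
\begin{equation}
(m+\alpha)P_m=\sum_{n=1}^{m-1}P_nP_{m-n}+2ap_m .\label{mom}
\end{equation}
For $x>0$ let $Z(x)=\sum_lxq_l/(1+xq_l)$, also summed over all labels. At $w=-x$, Eq.~(\ref{ode}) becomes
\[
xZ'+Z^2+\alpha Z=2a\sum_{l>0}\frac{xw_l}{1+xw_l}<2ap_1x .
\]
Since $Z'>0$, $Z(1)=N$ and $p_1<N$, we obtain
\begin{equation}
c<2ap_1<2aN,\qquad Z(x)\le1+\sqrt{2aNx}.\label{Z}
\end{equation}
In particular $p_1$ is of order $a$.

By (\ref{key}) and its mirror image, the vector $f_j=1/w_j-w_j$ satisfies $H_-f=s_1f+2a{\bf w}$. We have $\langle f,{\bf w}\rangle<N$ and $|f|^2=P_2-2N$. Eqs.~(\ref{mom}) and (\ref{Z}) give $P_2\ge P_1^2/3>c^2/(3s_1^2)$. The Rayleigh quotient of $f$ then yields
\begin{equation}
s_1<o_1\le s_1+O(s_1^2/a^2),
\end{equation}
uniformly in $\alpha$. The smallest decay rate is $\min(1-\alpha,o_1,e_1)$, and result 3 follows.

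\subsection{The slow modes of the giant cusp}

In this subsection $\alpha\ge-1+\delta$, and constants depend only on $k$ and $\delta$. We construct approximate eigenvectors, bound their errors, and then identify the eigenvalues.

Put $R=8ap_1$, which is of order $a^2$, and $\sigma_m=P_m/R^m$. By (\ref{mom}),
\[
\sigma_1=\frac1{4(1+\alpha)},\qquad (m+\alpha)\sigma_m=\sum_{n=1}^{m-1}\sigma_n\sigma_{m-n}+O(a^{-2})\quad(m\ge2).
\]
Without the error term this is Kishore's recursion \cite{Kis} for the sums $\sum_i\gamma_i^{-2m}$ over the positive zeros $\gamma_i$ of the Bessel function $J_\alpha$. Hence
\begin{equation}
\sigma_m=\sum_i\gamma_i^{-2m}+O(a^{-2}).\label{ray}
\end{equation}
Let $f_m^\pm$ be the vector with entries $R^{-m}(w_j^{-m}\pm w_j^m)$, and let ${\bf w}^m$ have entries $w_j^m$. Eq.~(\ref{key}) and its mirror image give
\[
H_\pm f_m^\pm=s_mf_m^\pm-2\sum_{n=1}^{m-1}n\sigma_{m-n}f_n^\pm\mp2amR^{-m}{\bf w}^m .
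\]
The triangular matrix defined by the first two terms has an eigenvector $(b_1,\dots,b_k)$ with eigenvalue $s_k$ and $b_k=1$. Its entries are bounded, since $s_k-s_n>2$ for $1\le n<k$. The vectors $\xi^\pm=\sum_mb_mf_m^\pm$ satisfy
\begin{equation}
(H_\pm-s_k)\xi^\pm=\mp r,\qquad r_j=\frac{2ab_1}{R}\,w_j+O(a^{-3}w_j^2)=O(w_j/a).\label{quasi}
\end{equation}
With ${\bf 1}=(1,\dots,1)$, direct summation gives
\begin{equation}
\langle f_m^\pm,f_n^\pm\rangle=\sigma_{m+n}+O(a^{-3}),\qquad\langle f_m^+,{\bf 1}\rangle=\sigma_m,\qquad\langle r,f_m^\pm\rangle=O(a^{-2}).\label{gram}
\end{equation}
The matrix $\sum_i\gamma_i^{-2m-2n}$, $1\le m,n\le k$, is positive definite and continuous in $\alpha$. So $|\xi^\pm|$ is bounded above and below.

We use (\ref{quasi}) in the manner of Kato and Temple \cite{Kato}. Let $F\ge0$ be a symmetric matrix with eigenvalues $\mu_i$, and let $(F-s_k)\xi=d$, with $|\xi|$ bounded above and below. Suppose that
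\[
\epsilon^2\equiv\sup_\zeta\frac{\langle d,\zeta\rangle^2}{\langle\zeta,(F+1)\zeta\rangle}=\sum_i\frac{(\mu_i-s_k)^2}{\mu_i+1}\,\xi_i^2
\]
is small, where $\xi_i$ are the components in the eigenbasis. Then some eigenvalue $\mu$ lies within $O(\epsilon)$ of $s_k$. If all the others stay a fixed distance from $s_k$, they contribute $O(\epsilon^2)$ both to $|\xi|^2$ and to $\langle\xi,d\rangle=\sum_i(\mu_i-s_k)\xi_i^2$. In that case
\begin{equation}
\mu=s_k+\langle\xi,d\rangle/|\xi|^2+O(\epsilon^2).\label{temple}
\end{equation}

To estimate $\epsilon$, insert $\kappa(y_j\pm y_l)\ge2w_jw_l$ in (\ref{form}). With $\hat\zeta=\langle{\bf w},\zeta\rangle/p_1$ we get
\begin{equation}
\langle\zeta,H_-\zeta\rangle\ge4p_1\sum_jw_j\zeta_j^2,\qquad
\langle\zeta,H_+\zeta\rangle\ge4p_1\sum_jw_j(\zeta_j-\hat\zeta)^2 .\label{hardy}
\end{equation}
Also $\sum_j(1+aw_j)^{-1}\le Z(1/a)=O(\sqrt a)$, so the Cauchy--Schwarz inequality gives
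\begin{equation}
\langle\zeta,{\bf 1}\rangle^2\le O(\sqrt a)\sum_j(1+aw_j)\zeta_j^2 .\label{mean}
\end{equation}

For the odd modes take $F=H_-$, $\xi=\xi^-$ and $d=r$. Since $\langle r,\zeta\rangle^2\le O(a^{-2})\,p_1\sum_jw_j\zeta_j^2$, Eq.~(\ref{hardy}) gives $\epsilon^2=O(a^{-2})$.

For the even modes let $F$ be $H_+$ restricted to ${\bf 1}^\perp$, and let $\xi$ and $d$ be the projections of $\xi^+$ and $-r$ on this space. Note that $|\xi|^2=|\xi^+|^2+O(1/a)$. For $\zeta\perp{\bf 1}$, apply (\ref{mean}) to $\zeta-\hat\zeta{\bf 1}$ and use (\ref{hardy}):
\[
N^2\hat\zeta^2\le O(\sqrt a)\big[N\hat\zeta^2+\langle\zeta,(H_++1)\zeta\rangle\big].
\]
The first term on the right can be absorbed on the left, which gives $\langle{\bf w},\zeta\rangle^2\le O(\sqrt a)\langle\zeta,(H_++1)\zeta\rangle$. With (\ref{quasi}) we find $\epsilon^2=O(a^{-3/2})$.

Both blocks thus have an eigenvalue within $o(1)$ of each fixed $s_m$, $m\ge1$. It follows that $e_m,o_m\le s_m+o(1)$, and by (\ref{bounds}) that $e_m-s_m\to0$. Now let $\zeta$ lie in the span of the first $m$ eigenvectors of $H_-$. By (\ref{hardy}) and (\ref{mean}), projecting it on ${\bf 1}^\perp$ changes $|\zeta|^2$ by a fraction $O(a^{-1/2})$. As $H_+\le H_-$ and $H_+{\bf 1}=0$, the min-max principle gives $e_m\le o_m[1+o(1)]$. So $o_m-s_m\to0$ as well, and (\ref{temple}) applies to $o_k$ and $e_k$.

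For $o_k$, Eqs.~(\ref{gram}) and (\ref{temple}) give the first formula in (\ref{slow}). For $e_k$, the scalar product of (\ref{quasi}) with ${\bf 1}$ gives $\langle r,{\bf 1}\rangle=s_k\langle\xi^+,{\bf 1}\rangle$. Hence $\langle\xi,d\rangle=s_k\langle\xi^+,{\bf 1}\rangle^2/N+O(a^{-2})$, and
\begin{equation}
e_k=s_k\Big(1+\frac{\langle\xi^+,{\bf 1}\rangle^2}{N|\xi^+|^2}\Big)+O(a^{-3/2}).\label{ek}
\end{equation}

It remains to evaluate the ratio. By (\ref{quasi}), (\ref{gram}) and the symmetry of $H_+$, the vectors $\xi^+$ belonging to different $k$ are orthogonal up to $O(a^{-2})$. Consider polynomials without constant term, with the scalar product given by summation over the points $\gamma_i^{-2}$. By (\ref{ray}) and (\ref{gram}), $\sum_mb_mx^m$ is within $O(a^{-2})$ of the monic orthogonal polynomial of degree $k$. This polynomial is known. The modified Lommel polynomials are defined by $h_{-1}=0$, $h_0=1$ and
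\[
h_{n+1}(X)+h_{n-1}(X)=2(n+\alpha+1)Xh_n(X).
\]
They have the parity of $n$, and for $\alpha>-1$ they satisfy \cite{Lom}
\[
\sum_{X=\pm1/\gamma_i}X^2h_m(X)h_n(X)=\frac{\delta_{mn}}{2(n+\alpha+1)} .
\]
Our orthogonal polynomial is therefore a multiple of $\beta_k$, where $\beta_k(X^2)=Xh_{2k-1}(X)$, and $\sum_i\beta_k(\gamma_i^{-2})^2=1/[4(2k+\alpha)]$. Multiply the recurrence for even $n$ by $X$ and sum over $X=1/\gamma_i$. The right side gives $1/2$ for $n=0$ and zero otherwise, so $\sum_i\beta_k(\gamma_i^{-2})=(-1)^{k-1}/2$. Thus $\langle\xi^+,{\bf 1}\rangle^2/|\xi^+|^2=2k+\alpha+O(a^{-2})$. Substituting in (\ref{ek}) completes result 4.

\subsection{The bulk of the spectrum}

We first need the spacing of the poles. It was found in \cite{TFH} that
\[
\rho(y)=\pi^{-2}\ln\coth(|y|/4)
\]
has total mass $1$ and that ${\rm p.v.}\!\int\coth[(y-y')/2]\,\rho(y')\,dy'={\rm sign}\,y$. The usual argument for Fekete points \cite{ST} shows that the poles do converge to this density, as follows.

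Let $E$ be the energy of a measure on $0\le w\le1$ for the nonnegative kernel $-\ln|w-w'|-\ln(1-ww')$. Let $\omega_*$ be the image under $w=e^{-y}$ of the probability measure $2\rho\,dy$ on $y>0$. The integral equation says that the potential of $\omega_*$ is constant on $(0,1)$. The cusp maximizes (\ref{U}), so averaging over independent points drawn from $\omega_*$ gives $-U\le N^2E(\omega_*)+O(N)$. The one-body terms of $-U$ are nonnegative. By lower semicontinuity, every limit $\omega$ of the empirical measures of the $w_j$ has $E(\omega)\le E(\omega_*)$. But $E(\omega)=E(\omega_*)+E(\omega-\omega_*)$, and $E$ is strictly positive on nonzero neutral measures. Hence $\omega=\omega_*$.

By (\ref{schr}), $e^yV/a^2$ then converges uniformly on each half line $y\ge y_0>0$, to a continuous function bounded away from zero. By Sturm's theorem the zeros of $\Psi$ have asymptotic density $\sqrt V/\pi$ on compact intervals. This identifies the limit:
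\begin{equation}
V=(\pi a\rho)^2[1+o(1)]\quad\text{uniformly in }y\ge y_0 .\label{Vlim}
\end{equation}

Let $n_\pm(\mu)$ count the eigenvalues of $H_\pm$ below $\mu$. We shall show that
\begin{equation}
n_\pm(\mu)=N\,\Phi(\pi\sqrt\mu/a)\,[1+o(1)]\qquad\text{if }\mu\to\infty,\ \mu=O(a^2).\label{count}
\end{equation}
Fix a small $\epsilon>0$, and let $W$ be the interval of $y>0$ on which $\epsilon\sqrt\mu\le\pi a\rho\le\sqrt\mu/\epsilon$. It has bounded length and lies in a half line $y\ge2y_0$, with $y_0>0$ independent of $a$. The logarithmic derivative of $\rho$ is bounded on $y\ge y_0$. Eq.~(\ref{Vlim}) and Sturm's theorem therefore give
\[
y_j-y_{j+1}=\frac{1+o(1)}{a\rho(y_j)}
\]
uniformly within distance $y_0$ of $W$. In particular $W$ contains $O(\sqrt\mu)$ poles.

Consider a row $j$ of $H$ with $y_j\in W$. For fixed $n\neq0$ we have $K_{j,j+n}=2[a\rho(y_j)/n]^2[1+o(1)]$. For all poles within distance $y_0$ of $y_j$ we have $K_{j,j+n}=O(\mu/n^2)$. Every other pole, including those in the lower half plane, has $K_{jl}=O(1)\,w_jq_l/(1+w_jq_l)$. By (\ref{Z}) these add up to $O(Z(w_j))=O(\sqrt\mu)$, because $a^2w_j=O(\mu)$ in $W$.

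Now take the principal submatrix of $H_\pm/\mu$ belonging to the poles in $W$. Discarding the couplings with $|n|>n_0$ changes it by $O(1/n_0)+o(1)$ in norm. Cutting it into blocks of fixed length $n_1\gg n_0$ is a change of relative rank $O(n_0/n_1)$. Each block then differs by $o(1)$ from a Toeplitz matrix. We apply Szeg\H{o}'s theorem, by which the eigenvalues of large Toeplitz matrices are distributed like the values of the symbol (see \cite{KMS} for this use of it). Letting $a$, then $n_1$, then $n_0$ tend to infinity, we obtain the local symbol of $H_\pm$,
\[
(a\rho)^2\sum_{n\ne0}\frac{2(1-\cos n\vartheta)}{n^2}=(a\rho)^2\,\vartheta(2\pi-\vartheta),\qquad0\le\vartheta\le\pi .
\]
It is strictly monotonic in $\vartheta$, so the errors in norm do not affect the limiting count. The number of eigenvalues below $\mu$ of the submatrix of $H_\pm$ is thus
\[
\int_Wa\rho\,\Big[1-\sqrt{\big(1-\mu/(\pi a\rho)^2\big)_+}\,\Big]dy+o(\sqrt\mu).
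\]
Substitute $\chi=\pi^2\rho(y)$, for which $|dy|=2\,d\chi/\sinh\chi$, and put $g=\pi\sqrt\mu/a$. The integral over all $y>0$ becomes $(a/2)\Phi(g)$, which is of order $\sqrt\mu$. The ranges $\chi<\epsilon g$ and $\chi>g/\epsilon$ outside $W$ contribute $O(\epsilon\sqrt\mu)$. Cauchy's interlacing theorem, followed by $\epsilon\to0$, gives the lower bound in (\ref{count}).

For the upper bound we may pass to a subsequence on which $\mu/a^2$ converges. If the limit is positive, the fraction of poles outside $W$ is small with $\epsilon$, and interlacing applies in the other direction too. If it is zero, (\ref{bounds}) gives $n_\pm\le\sqrt\mu+2$, while $N\Phi(g)\sim\sqrt\mu$. This proves (\ref{count}).

Inverting (\ref{count}) gives $e_k,o_k\sim[a\Phi^{-1}(k/N)/\pi]^2$ whenever $k\to\infty$ with $k\le(1-\delta)N$. This is (\ref{bulk}) along such sequences. For bounded $k$, Eq.~(\ref{bulk}) follows from (\ref{slow}). Every sequence has a subsequence of one of these two kinds, so the convergence is uniform and result 5 is proved.

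\section{Conclusions}

Linear stability selects the speed of a periodic flame front. A front with too few poles is unstable to new ones, and a front with too many is unstable to a displacement of its own poles, wherever they lie. Between walls the optimal number of poles supports at least $N(L)+1$ stable fronts, all with the same speed.

For the giant cusp the two families of modes join into a single formula in wide channels. By (\ref{extra}) and (\ref{slow}), the slow growth rates are to leading order
\[
-\frac{\nu}{L^2}\,k\Big(k+\frac L\nu-2N(L)\Big),\qquad k=0,\pm1,\pm2,\dots ,
\]
with displacements supplying $k\ge0$ and additional poles $k<0$. This accounts for the piecewise linear oscillation seen in \cite{KOP}. The odd displacement modes follow it with a relative error $O(L^{-2})$, and the even ones are split from them at relative order $1/L$. For $k$ comparable to $N$ the displacement rates are multiplied by $\Lambda(k/N)$.

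We have not shown that the giant cusp is the only stable periodic front. Result 1 reduces this question to the fronts with exactly $N(L)$ pairs of poles.

\end{document}
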